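\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\st}{{\star}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pdet}{\det\nolimits^{+}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Span}{span}

\title[Black holes with two horizons]{Five-dimensional vacuum black holes with two horizons}
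\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that two non-degenerate black holes can be in equilibrium in an asymptotically flat, stationary, biaxisymmetric vacuum
spacetime of dimension five only if one of them is a black ring. In particular there is no regular double Myers--Perry solution,
whatever the four angular momenta and the topology of the exterior. This follows from an inequality that holds for any number of black
holes: the Komar masses of any two of them and the total mass satisfy $p\,|M_H|+p'|M_{H'}|<M$, where $p,p'$ are the orders of the
fundamental groups of the two horizons, counted as $0$ for a ring. We also exclude any number of spherical black holes placed at the
fixed points of a toric blow-up of $\C^2$. The proof carries the determinant method for toric gravitational instantons over to Lorentzian
signature. The rod vectors become minors of an indefinite orthogonal matrix. An energy identity for test Maxwell fields locates the
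negative directions, and a convexity argument bounds the minors.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
A \emph{biaxisymmetric black hole} is an asymptotically flat, stationary solution of the five-dimensional vacuum Einstein equations with
an event horizon and two commuting rotational symmetries. The basic examples are the Myers--Perry black holes \cite{MP}, with horizon
$S^3$, and the black rings of Emparan and Reall \cite{ER}, with horizon $S^1\times S^2$. The horizon need not be connected. A ring can
surround a spherical black hole \cite{EF,Armas}, and two rings can lie in one plane \cite{IM} or in orthogonal planes \cite{Izumi,ElR}.
Every known example with a disconnected horizon contains a ring, which is held up by its centrifugal force. The \emph{balance problem}
asks whether black holes can also be in equilibrium without a ring, their attraction being cancelled by the interaction of their spins.
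This paper solves the problem for two black holes with non-degenerate horizons.

The quotient of the exterior by the symmetries is a half-plane. Its boundary is cut by finitely many \emph{turning points} into
intervals, the \emph{rods}. Some rods are the components of the horizon. On each of the others, the \emph{axis rods}, a primitive integer
combination of the two rotations $m_1,m_2$ vanishes, the \emph{rod vector}. The unbounded rods have the rod vectors $m_1$ and $m_2$. The
\emph{order} $p_H$ of a horizon component $H$ is the absolute value of the determinant of the two adjacent rod vectors. The component is
a ring if $p_H=0$, a sphere if $p_H=1$, and a lens space otherwise \cite{HY}. The horizons do not determine the rod structure, since any
number of axis rods may lie between and beside them. For two spheres there are therefore infinitely many cases to consider.

In four dimensions Neugebauer and Hennig excluded two black holes \cite{NH}, and Han, Khuri, Weinstein, and Xiong recently excluded any
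larger number \cite{HKWX}. In five dimensions the static case is covered by the uniqueness theorem of Gibbons, Ida, and Shiromizu
\cite{GIS}, and the static multi-black holes of Tan and Teo \cite{TT} accordingly have conical singularities. Herdeiro, Rebelo,
Zilh\~ao, and Costa \cite{HRZC} gave each of two such black holes one angular momentum. The singularities persisted, and they asked
whether the second angular momenta could remove them. Khuri, Weinstein, and Yamada \cite{KWY} constructed solutions for a large class of
rod structures and arbitrary angular momenta, leaving regularity on the axes open. Lucietti and Tomlinson \cite{LT} reduced the absence
of conical singularities to algebraic equations, and solved these for the rod structures of one Myers--Perry black hole and of one ring
(see also \cite{ST}). That several spherical black holes cannot be balanced is expected \cite{TFSS}. Any proof must use the topology of
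the end, since degenerate ones can be balanced if the sphere at infinity is replaced by a lens space \cite{TSS}.

We call a biaxisymmetric black hole \emph{regular} if it is smooth on and outside a non-degenerate horizon and its rotational orbits are
spacelike. The precise conditions are listed in \S\ref{subsec:rods}.

\begin{mainthm}\label{thm:A}
Consider a regular biaxisymmetric black hole whose horizon has $N\ge2$ components.
\begin{enumerate}[leftmargin=*,label=\textup{(\alph*)}]
\item If $N=2$, then one of the components is a ring. In general, some component has order less than $N/2$.
\item Some bounded axis rod has the rod vector $\pm m_1$ or $\pm m_2$.
\end{enumerate}
\end{mainthm}

Part (a) answers the question of \cite{HRZC} in the negative, for all rod structures at once. It also excludes a sphere together with a
lens space, and two, three, or four lens spaces. It follows from an inequality for Komar masses, Theorem~\ref{thm:main}(a). Part (b)
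excludes any number $N\ge2$ of spheres at the fixed points of a toric blow-up of $\C^2$, since the rod vectors of the bounded axis rods
then lie in an open quadrant. An example is the sequence $(1,0),(1,1),\dots,(1,N-1),(0,1)$. We do not settle the case of three or more
spheres with an arbitrary rod structure, and we do not treat degenerate horizons.

The method comes from Riemannian geometry. Andersson, Dahl, and Nilsson describe a toric gravitational instanton by finitely many soliton
data \cite{ADN1}. The rod vectors are determinants in these data, positivity of the data bounds the determinants, and integrality then
leaves very few rod structures \cite[\S3]{ADN2}. In Aksteiner's form of the data \cite{Aksteiner}, \cite[App.~B]{ADN2}, the determinants
are minors of an orthogonal matrix that conjugates the diagonal matrix of the turning points into a perturbation of itself of low rank.
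We construct the Lorentzian counterpart of this matrix. For this we integrate the linear system of Belinski and Zakharov \cite{BZ} along
the axis, as Varzugin \cite{Varzugin} and Lucietti and Tomlinson \cite{LT} did. The matrix now preserves an indefinite form, with one
negative direction for each horizon component, so the Riemannian bounds on its minors are lost. Two new ingredients replace them: the
positivity of the electrostatic capacitance matrix of rotating horizons, and an inequality for determinants of nested quadratic forms.

\emph{Overview of this paper.} Section~\ref{sec:background} fixes the setting and states the detailed theorem.
Section~\ref{sec:reduction} reduces a black hole to finite-dimensional data, and Section~\ref{sec:positivity} proves their positivity.
Sections~\ref{sec:pair} and~\ref{sec:axis} prove the two parts of the theorem, and Section~\ref{sec:outlook} lists what remains open.
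Appendix~\ref{app:linear} contains the analysis of the linear system, and Appendix~\ref{app:det} the determinant inequality.

\section{Background}\label{sec:background}
We use the Einstein equations only through the Gram matrix of the Killing fields, and we state all hypotheses in terms of it.

\subsection{Rod structures, horizons, and masses}\label{subsec:rods}
Let $\mathfrak g$ be the span of the Killing fields $\partial_t$, $m_1=\partial_{\phi^1}$, $m_2=\partial_{\phi^2}$, numbered $0,1,2$,
where the angles have period $2\pi$. Let $G\colon\mathfrak g\to\mathfrak g^*$ be their Gram matrix. In Weyl coordinates the metric is
$G+e^{2\mu}(d\rho^2+dz^2)$, and
\begin{equation}\label{eq:einstein}
\det G=-\rho^2,\qquad d(\rho\,\st J)=0,\qquad J=G^{-1}dG,
\end{equation}
where $\st d\rho=dz$ and $\st dz=-d\rho$. By elliptic regularity $G$ is real-analytic for $\rho>0$. The orbit space is
$\cO=\{\rho\ge0\}$. The turning points $w_1<\dots<w_n$ divide its boundary, the \emph{axis}, into the rods $I_j=(w_j,w_{j+1})$,
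$0\le j\le n$, where $w_0=-\infty$ and $w_{n+1}=\infty$. We regard $\cO$ as a manifold with corners, with the coordinates $(\rho^2,z)$
near a rod and the coordinates
\[
s_\pm=\bigl(\rho^2+(z-w_l)^2\bigr)^{1/2}\pm(z-w_l)
\]
near $w_l$. Near infinity we use $r_1,r_2\ge0$ with $z+i\rho=\frac12(r_1+ir_2)^2$, and put $r^2=r_1^2+r_2^2$. There, $1$-forms are
measured in the metric $dr_1^2+dr_2^2$, and $u=O_1(r^{-a})$ means $u=O(r^{-a})$ and $du=O(r^{-a-1})$.

The black hole is \emph{regular} if the following hold.
\begin{enumerate}[leftmargin=*,label=\textup{(R\arabic*)}]
\item $G$ is smooth on $\cO$. On $I_j$ its kernel is spanned by a constant vector $v_j=\tau_j\partial_t+x_jm_1+y_jm_2$. Either $I_j$ is
an axis rod, with $\tau_j=0$ and coprime integers $x_j,y_j$, and we put $\varepsilon_j=1$. Or it is a horizon rod, with $\tau_j>0$, and
we put $\varepsilon_j=-1$. We have $v_0=m_1$ and $v_n=m_2$, and no two horizon rods are adjacent.
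\item For each $l$ there is $c_l>0$ such that, at $w_l$,
\[
\partial_{s_+}G(v_{l-1},v_{l-1})=\varepsilon_{l-1}c_l,\qquad \partial_{s_-}G(v_l,v_l)=\varepsilon_lc_l .
\]
\item At each point of $\cO$ we have $G(u,u)>0$ for $u\in\Span(m_1,m_2)$, unless $u$ is in the span of the rod vectors of those axis rods
whose closure contains the point.
\item At infinity, with $i=1,2$,
\[
G_{00}=-1+O_1(r^{-2}),\quad G_{0i}=r_i^2O_1(r^{-4}),\quad G_{ii}=r_i^2\bigl(1+O_1(r^{-2})\bigr),\quad G_{12}=\rho^2O_1(r^{-6}).
\]
\end{enumerate}
These are the usual conditions, see \cite{HY}, \cite[\S2]{LT}, and for (R4) \cite{Harmark}. On a horizon rod, $1/\tau_j$ is the surface
gravity. Near a turning point of a smooth spacetime, the surfaces orthogonal to the orbits have isothermal coordinates with
$z-w_l+i\rho=(u_1+iu_2)^2$. Invariant smooth functions are even in $u_1$ and in $u_2$, hence smooth in $s_+=2u_1^2$ and $s_-=2u_2^2$.
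Condition (R2) expresses the absence of conical singularities, and (R3) says that the rotational orbits are spacelike.

For the horizon component $H$ over the rod $I_h$, the order and the \emph{Komar mass} are
\begin{equation}\label{eq:pM}
p_H=|x_{h-1}y_{h+1}-x_{h+1}y_{h-1}|,\qquad M_H=\frac{3\pi}8\int_{I_h}dt(\rho\,\st J\,\partial_t).
\end{equation}
Rods are oriented by increasing $z$. We put $M=\sum_HM_H$, which by Komar's formula is the ADM mass. An individual $M_H$ can be negative
\cite{EF}.

\subsection{Results from the literature}\label{subsec:lit}
The first result interprets the order. The second is Weyl's majorisation lemma.

\begin{theorem}[{\cite[Prop.~2, Rem.~2]{HY}}]\label{thm:HY}
The cross-sections of $H$ are $S^1\times S^2$ if $p_H=0$, $S^3$ if $p_H=1$, and a lens space with fundamental group of order $p_H$
otherwise.
\end{theorem}

\begin{lemma}[{\cite[Ch.~II]{Bhatia}}]\label{lem:weyl}
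Let $1\ge\xi_1\ge\dots\ge\xi_d\ge0$ and $1\ge\eta_1\ge\dots\ge\eta_m>0$ with $m\le d$, and suppose that
$\xi_1\cdots\xi_i\ge\eta_1\cdots\eta_i$ for $i\le m$. Then $\sum_ig(\xi_i)\ge\sum_ig(\eta_i)$ for every non-decreasing convex function
$g\colon[0,1]\to[0,\infty]$.
\end{lemma}

\subsection{Maxwell potentials}\label{subsec:maxwell}
We first record the behaviour of some $1$-forms on the axis.

\begin{lemma}\label{lem:smooth}
Let $A\colon\cO\to\mathfrak g^*$ be smooth, with $A(v_j)$ constant on $I_j$ for each $j$. Then $\rho\,\st G^{-1}dA$ is smooth on $\cO$,
and its pull-back to $I_j$ is a multiple of $v_j$. In particular $\rho\,\st J$ is smooth, with the pull-back $2v_j\otimes\pi_j(z)\,dz$
for a covector $\pi_j(z)$. Moreover $\pi_j(v_j)=1$, and $\pi_l(v_{l-1})\to0$ as $z\downarrow w_l$.
\end{lemma}

\begin{proof}
We have $G^{-1}=-\rho^{-2}\adj G$, and on $I_j$ the matrix $\adj G$ is a multiple of $v_j\otimes v_j$. So on $I_j$ it annihilates the
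derivative of $A$ along the rod. With $s=\rho^2$ we have $\rho\,\st ds=2s\,dz$, $\rho\,\st dz=-\frac12ds$, and
$\rho\,\st ds_\pm=\mp s_\pm ds_\mp$. In the two kinds of charts this gives
\[
\rho\,\st G^{-1}dA=\frac{\adj G\,\partial_zA}{2s}\,ds-2\adj G\,\partial_sA\,dz
=\frac{\adj G\,\partial_{s_+}A}{s_-}\,ds_--\frac{\adj G\,\partial_{s_-}A}{s_+}\,ds_+ .
\]
Each numerator vanishes where its denominator does, which proves the first statement. It applies to the columns of $G$, and
$\operatorname{tr}(\rho\,\st J)=2\,dz$ gives $\pi_j(v_j)=1$. Hence $\pi_l=\partial_{s_-}G(v_l,\cdot)/\partial_{s_-}G(v_l,v_l)$ near $w_l$.
The last claim follows from (R2), because $G(v_l,v_{l-1})$ is divisible by $s_+s_-$.
\end{proof}

In the same way (R4) gives $\pi_0=d\phi^1+O(z^{-2})$ and $\pi_n=d\phi^2+O(z^{-2})$. We can therefore define covectors
\begin{equation}\label{eq:q}
q_j=\int_{I_j}\pi_j\,dz,\qquad q_0=w_1d\phi^1+\int_{I_0}(\pi_0-d\phi^1)\,dz,\qquad q_n=w_nd\phi^2-\int_{I_n}(\pi_n-d\phi^2)\,dz,
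\end{equation}
where $0<j<n$. They satisfy $q_j(v_j)=w_{j+1}-w_j$, $q_0(v_0)=w_1$, and $q_n(v_n)=w_n$. The Komar masses are
$M_H=\frac{3\pi}4\tau_hq_h(\partial_t)$.

A \emph{Maxwell potential} is a function $A$ as in Lemma~\ref{lem:smooth} with $d(\rho\,\st G^{-1}dA)=0$ and $A=O_1(r^{-2})$. It is the
vector potential of an invariant test Maxwell field. Its \emph{boundary values} $\Phi_j$ and \emph{charges} $Q_j$ are defined by
\begin{equation}\label{eq:PhiQ}
\Phi_j=A(v_j)|_{I_j}\quad(0\le j\le n),\qquad Q_j\,v_j=\frac12\int_{I_j}\rho\,\st G^{-1}dA\quad(0<j<n).
\end{equation}
The decay forces $\Phi_0=\Phi_n=0$. An example is Wald's potential $G\partial_t+dt$ \cite{Wald}, for which $\Phi_j=\tau_j$.

\subsection{The main result}\label{subsec:main}
\begin{theorem}\label{thm:main}
Let $G$ satisfy \eqref{eq:einstein} and \textup{(R1)--(R4)}, with $N\ge2$ horizon rods. Then $M>0$, and the following hold.
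\begin{enumerate}[leftmargin=*,label=\textup{(\alph*)}]
\item Any two distinct horizon components $H,H'$ satisfy
\begin{equation}\label{eq:main}
p_H|M_H|+p_{H'}|M_{H'}|<M .
\end{equation}
\item There is a bounded axis rod $I_j$ with $x_jy_j=0$.
\end{enumerate}
\end{theorem}

Summing \eqref{eq:main} over all pairs gives $\sum_Hp_H|M_H|<NM/2$. Since $\sum_H|M_H|\ge M$, some $p_H$ is less than $N/2$. With
Theorem~\ref{thm:HY} this is Theorem~\ref{thm:A}(a). Part (b) is Theorem~\ref{thm:A}(b), since $x_j,y_j$ are coprime. For a sphere
together with a ring, \eqref{eq:main} says that the Komar mass of the sphere lies strictly between $-M$ and $M$. So the ring has positive
Komar mass. The right side of \eqref{eq:main} cannot be replaced by a smaller multiple of $M$, since the ring of a black Saturn
\cite{EF} can be arbitrarily light.

The proof has three steps. The pairing of boundary values with charges defines a bilinear form on $\R^{n+1}$ with $N$ negative
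directions. It has two orthonormal systems indexed by the turning points, which are linked by one quadratic identity
(Proposition~\ref{prop:data}). Next, the form is negative definite on the boundary values that are supported on the horizons
(Proposition~\ref{prop:positive}). The quadratic identity then yields an inequality on each of two Euclidean spaces, one electric and
one magnetic. Finally, $(p_HM_H/M)^2$ is bounded by the product of two determinants, one on each space (Lemma~\ref{lem:order}), and on
each space the determinants of two different components add up to at most $1$ (Proposition~\ref{prop:det}).

\section{The reduction}\label{sec:reduction}
Let $\cH=\R^{n+1}$, with the standard basis $\delta_0,\dots,\delta_n$ indexed by the rods, and put
\[
\cL_j=\Span(\delta_i:i<j),\qquad \cR_j=\Span(\delta_i:i>j),\qquad K=\cL_n\cap\cR_0 .
\]
The components of the rod vectors form three vectors
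\[
\tau=\sum_j\tau_j\delta_j\in K,\qquad e_1=\sum_jx_j\delta_j,\qquad e_2=\sum_jy_j\delta_j .
\]
Since $v_0=m_1$ and $v_n=m_2$, we have $\cL_n=K\oplus\R e_1$, $\cR_0=K\oplus\R e_2$, and $\cH=K\oplus\R e_1\oplus\R e_2$.

\begin{proposition}[soliton data]\label{prop:data}
There is a symmetric bilinear form $\ip\cdot\cdot$ on $\cH$ with the following properties.
\begin{enumerate}[leftmargin=*,label=\textup{(\roman*)}]
\item $e_1$ and $e_2$ are orthogonal to each other and to $K$, and $\ip{e_1}{e_1}=\ip{e_2}{e_2}=1$.
\item There are orthogonal bases $f_1,\dots,f_n$ of $\cL_n$ and $f'_1,\dots,f'_n$ of $\cR_0$ with
\[
f_l\in c_l^{1/2}\delta_{l-1}+\cL_{l-1},\quad \ip{f_l}{f_l}=\varepsilon_{l-1},\qquad
f'_l\in c_l^{1/2}\delta_l+\cR_l,\quad \ip{f'_l}{f'_l}=\varepsilon_l .
\]
\item For $F\in K$,
\begin{equation}\label{eq:virial}
\sum_{l=1}^nw_l\bigl(\varepsilon_{l-1}\ip F{f_l}^2-\varepsilon_l\ip F{f'_l}^2\bigr)=-\tfrac12\ip F\tau^2 .
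\end{equation}
\item Every $F\in K$ is the vector of boundary values of a Maxwell potential whose charges satisfy $\ip F{F'}=-2\sum_jF'_jQ_j$ for all
$F'\in K$.
\item $M_H=-\frac{3\pi}8\ip\tau{\tau_h\delta_h}$, and hence $M=-\frac{3\pi}8\ip\tau\tau$.
\end{enumerate}
\end{proposition}

The matrix that relates the bases $(f_1,\dots,f_n,e_2)$ and $(f'_1,\dots,f'_n,e_1)$ takes the place of Aksteiner's orthogonal matrix.
The rest of this section proves the proposition.

\subsection{Transport along the axis}\label{subsec:transport}
Let $\operatorname{Im}k>0$. The equation $\varrho^2=\rho^2+(z-k)^2$ defines a simply connected double cover of $\cO$, branched at
$z+i\rho=k$. A superscript $\sigma$ denotes composition with the deck transformation $\varrho\mapsto-\varrho$. Let $\partial_+$ be the
lift of the axis on which $\varrho=z-k$. The linear system of Belinski and Zakharov is
\begin{equation}\label{eq:BZ}
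d\Psi=-\cA\Psi,\qquad \cA=\frac{\lambda J+\rho\,\st J}{2\varrho},\qquad \lambda=\varrho-(z-k).
\end{equation}
Put $\eta=\diag(-1,1,1)$. The following lemma is proved in Appendix~\ref{app:linear}. Its parts (a)--(c) are a version of the results of
\cite[\S3]{LT}.

\begin{lemma}\label{lem:linear}
For $z_0\in\R$ there is a unique solution $\Psi$ of \eqref{eq:BZ} which is smooth up to $\partial_+$ and equals $I$ at the point $z_0$ of
$\partial_+$. It has the following properties.
\begin{enumerate}[leftmargin=*,label=\textup{(\alph*)}]
\item The matrix $\Theta_{z_0}(k)=\Psi^TG\Psi^\sigma$ is constant and symmetric.
\item $\Theta_{z_0}=Y_+(z_0)^T\eta\,Y_-(z_0)$, where, with limits along $\partial_+$,
\[
Y_+(z_0)=\lim_{z\to\infty}\diag\bigl(1,1,2(z-k)\bigr)\Psi,\qquad Y_-(z_0)=\lim_{z\to-\infty}\diag\bigl(1,2(k-z),1\bigr)\Psi .
\]
\item If $z_0$ lies on a rod, then $\Theta_{z_0}(z_0+i\epsilon)\to G(0,z_0)$ as $\epsilon\downarrow0$.
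\item For $c\in\mathfrak g\otimes\C$ the function $A=G(\Psi-\Psi^\sigma)c/\varrho$ is smooth on $\cO$, and it is a constant combination
of $d\phi^1,d\phi^2$ up to $O_1(r^{-2})$. It satisfies $\rho\,\st G^{-1}dA=2\,db$ for a smooth function $b$ on $\cO$ that equals
$-\Psi c|_{\partial_+}$ at the turning points.
\end{enumerate}
\end{lemma}

On $\partial_+$ we have $\lambda=0$, and \eqref{eq:BZ} reads $\partial_z\Psi=-(z-k)^{-1}(v_j\otimes\pi_j)\Psi$ along $I_j$. Since
$\pi_j(v_j)=1$, the transport from $z'$ to $z$ within $\bar I_j$ is
\begin{equation}\label{eq:T}
T(z,z')=I-\frac1{z-k}\,v_j\otimes\int_{z'}^z\pi_j,\qquad T(z,z')\,v_j=\frac{z'-k}{z-k}\,v_j,\qquad \det T(z,z')=\frac{z'-k}{z-k}.
\end{equation}
In particular, written by rows,
\begin{equation}\label{eq:Y}
Y_+(w_n)=\bigl(dt,\ d\phi^1,\ 2(q_n-k\,d\phi^2)\bigr),\qquad Y_-(w_1)=\bigl(dt,\ -2(q_0-k\,d\phi^1),\ d\phi^2\bigr),
\end{equation}
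and $Y_\pm(z')=Y_\pm(z)T(z,z')$. So $Y_\pm(z)$ and $\Theta_z$ are rational in $k$, and we use the same letters for their continuations to
all $k$.

\begin{lemma}\label{lem:local}
The matrices $Y_\pm(w_l)$ and $\Theta_{w_l}$ are regular at $k=w_l$. At this value $Y_+(w_l)v_{l-1}\ne0$,
$\Theta_{w_l}v_{l-1}=\Theta_{w_l}v_l=0$, and $\partial_k\Theta_{w_l}(v_{l-1},v_{l-1})=2\varepsilon_{l-1}c_l$.
\end{lemma}

\begin{proof}
By \eqref{eq:T} and \eqref{eq:Y}, the poles of $Y_+(w_l)$ lie at $w_i$ with $i>l$, and those of $Y_-(w_l)$ at $w_i$ with $i<l$. At
$k=w_l$ the first matrix annihilates $v_l$ and the second annihilates $v_{l-1}$. Since $\Theta_{w_l}$ is symmetric, it annihilates both
vectors. The determinant of $Y_+(w_l)$ is $2(w_l-k)$, so its kernel at $k=w_l$ is exactly the line of $v_l$. The vectors $v_{l-1},v_l$
are independent by (R2).

For $z\in I_l$ we have $\Theta_z=T(w_l,z)^T\Theta_{w_l}T(w_l,z)$. Put $k=z$ and let $z\downarrow w_l$. Then
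$T(w_l,z)v_{l-1}=v_{l-1}+o(1)v_l$ by Lemma~\ref{lem:smooth}, so Lemma~\ref{lem:linear}(c) gives
\[
G(0,z)(v_{l-1},v_{l-1})=(z-w_l)\bigl(\partial_k\Theta_{w_l}(v_{l-1},v_{l-1})|_{k=w_l}+o(1)\bigr).
\]
Since $s_+=2(z-w_l)$ on $I_l$, the last claim follows from (R2).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:data}}
Fix $a=(a_0,a_1,a_2)\in\C^3$, and take $c=Y_-(z_0)^{-1}\eta a$ in Lemma~\ref{lem:linear}(d). Along $\partial_+$ put $\beta=\Psi c$ and
$\alpha=G\Psi^\sigma c=\Psi^{-T}\Theta_{z_0}c$. Then
\begin{equation}\label{eq:alphabeta}
Y_-(z)\beta(z)=\eta a,\qquad \alpha(z)=\Theta_z\beta(z)=Y_+(z)^Ta .
\end{equation}
On $I_j$ we have $A(v_j)=\alpha(v_j)/(k-z)$ and $\partial_z\alpha=-A(v_j)\pi_j$. It follows that $A(v_j)$ is a constant $\Phi_j$. Define
$Q_j$ by \eqref{eq:PhiQ}. By Lemma~\ref{lem:linear}(d) and \eqref{eq:T}, for $0<j<n$,
\begin{equation}\label{eq:rec}
\alpha(w_j)=\alpha(w_{j+1})+\Phi_jq_j,\qquad \beta(w_{j+1})=\beta(w_j)-Q_jv_j,\qquad (w_{j+1}-k)\,Q_j=q_j(\beta(w_j)).
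\end{equation}
Put $Q_0=-d\phi^1(\beta(w_1))$. Then \eqref{eq:Y} and \eqref{eq:alphabeta} give
\begin{equation}\label{eq:ends}
\begin{gathered}
\alpha(w_n)=a_0\,dt+a_1\,d\phi^1+2a_2(q_n-k\,d\phi^2),\qquad \Phi_n=-2a_2,\\
\beta(w_1)=-a_0\partial_t+a_2m_2-Q_0v_0,\qquad (k-w_1)Q_0=a_0q_0(\partial_t)-a_2q_0(m_2)-\tfrac12a_1 .
\end{gathered}
\end{equation}
The function $A-\Phi_0d\phi^1-\Phi_nd\phi^2$ is a complex Maxwell potential. Its charges are the $Q_j$, and its vector of boundary values
is $\Phi^K=\Phi-\Phi_0e_1-\Phi_ne_2$.

Let $Z$ be the triangular operator on $\cL_n$ given by
\[
(ZF)_j=w_{j+1}F_j+\sum_{j<i<n}q_i(v_j)F_i,\qquad 0\le j<n .
\]
Put $\tilde\Phi=\Phi-\Phi_ne_2$ and $Q=(Q_0,\dots,Q_{n-1})$, both in $\cL_n\otimes\C$. Since
$(k-w_{j+1})\Phi_j=\alpha(w_{j+1})(v_j)$, the relations \eqref{eq:rec} and \eqref{eq:ends} say that
\begin{equation}\label{eq:resolvent}
(k-Z)\tilde\Phi=Ua,\qquad (k-Z^T)Q=U'a .
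\end{equation}
Here $U,U'$ are the real matrices, independent of $k$, given by
\begin{align*}
Ua&=a_0\tau+a_1e_1+2a_2\Bigl(\sum_{j<n}q_n(v_j)\delta_j-Z(e_2-\delta_n)\Bigr),\\
U'a&=\sum_{j<n}\bigl(a_0q_j(\partial_t)-a_2q_j(m_2)\bigr)\delta_j-\tfrac12a_1\delta_0 .
\end{align*}

The eigenvalues of $Z$ are $w_1,\dots,w_n$. Let $g_l$ and $g_l^*$ be the eigenvectors of $Z$ and $Z^T$ for $w_l$ whose
$\delta_{l-1}$-components are $1$. By triangularity $g_l\in\delta_{l-1}+\cL_{l-1}$, and the two bases are dual for the standard dot
product. By \eqref{eq:resolvent}, the residues of $\tilde\Phi$ and $Q$ at $k=w_l$ are $(g_l^*\cdot Ua)\,g_l$ and $(g_l\cdot U'a)\,g_l^*$.
We compare their $\delta_{l-1}$-components. By \eqref{eq:alphabeta},
\[
(k-w_l)\Phi_{l-1}=a\cdot Y_+(w_l)v_{l-1}=\Theta_{w_l}\bigl(\beta(w_l),v_{l-1}\bigr),
\]
and $\beta(w_l)+Q_{l-1}v_{l-1}$ is regular at $k=w_l$. Lemma~\ref{lem:local} therefore gives
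\begin{equation}\label{eq:residue}
g_l^*\cdot Ua=-2\varepsilon_{l-1}c_l\;g_l\cdot U'a,
\end{equation}
and shows that the left side is non-zero for some $a$. In particular the vectors $\tilde\Phi$, for all $k$ and $a$, span
$\cL_n\otimes\C$. So the vectors $\Phi^K$ span $K\otimes\C$.

Define the form on $\cL_n$ by declaring the vectors $f_l=c_l^{1/2}g_l$ orthogonal, with $\ip{f_l}{f_l}=\varepsilon_{l-1}$. Then $Z$ is
self-adjoint, and \eqref{eq:residue} says that $\ip{Ua}F=-2F\cdot U'a$ for $F\in\cL_n$. The choices $a=(0,1,0)$ and $a=(1,0,0)$, and
then \eqref{eq:resolvent}, give
\begin{equation}\label{eq:pairings}
\ip{e_1}F=F_0,\qquad \ip\tau F=-2\sum_jF_jq_j(\partial_t),\qquad \ip{\tilde\Phi}F=-2F\cdot Q .
\end{equation}
Thus $e_1$ is a unit vector orthogonal to $K$, and (v) holds. Moreover $\ip{\Phi^K}F=-2F\cdot Q$ for $F\in K$. Taking linear combinations
and real parts gives (iv).

Now reflect $z\mapsto-z$ and exchange $m_1$ and $m_2$. This preserves (R1)--(R4), the boundary values and charges of a potential, and
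the covectors $q_j$ of the bounded rods. With $k\mapsto-\bar k$ it maps the functions of Lemma~\ref{lem:linear}(d) to the complex
conjugates of the corresponding functions of the reflected solution. The same construction therefore gives a form on $\cR_0$ for which
$e_2$ is a unit normal of $K$, and a basis $f'_l$ as in (ii). This basis consists of eigenvectors, with the eigenvalues $w_l$, of
\[
(Z'F)_j=w_jF_j-\sum_{0<i<j}q_i(v_j)F_i,\qquad 0<j\le n .
\]
The two forms agree on $K$, since both satisfy $\ip{\Phi^K}F=-2F\cdot Q$ there. Setting $\ip{e_1}{e_2}=0$ we obtain (i) and (ii).

Finally let $F\in K$ and $q=\sum_iF_iq_i$. Since $q_j(v_j)=w_{j+1}-w_j$ for $0<j<n$,
\[
ZF-Z'F=\sum_{j=0}^nq(v_j)\,\delta_j=q(\partial_t)\,\tau+q(m_1)\,e_1+q(m_2)\,e_2 .
\]
By \eqref{eq:pairings}, $q(\partial_t)=-\frac12\ip\tau F$. Pairing with $F$ gives \eqref{eq:virial}. \qed

\section{Positivity}\label{sec:positivity}
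By Proposition~\ref{prop:data}(i),(ii) the form on $\cH$ is non-degenerate, with exactly $N$ negative directions. So far we have not used
that the rotational orbits are spacelike. This condition tells us where the negative directions lie. Let
\[
\cT=\Span(\delta_h:I_h\text{ is a horizon rod})\subset K .
\]
Up to sign and normalisation, the form on $\cT$ is the capacitance matrix of the horizons. For a static metric its positivity is the
positivity of a Dirichlet integral. In a rotating spacetime an electric charge also induces a magnetic field, which enters the Maxwell
Lagrangian with the opposite sign. The identity \eqref{eq:energy} below removes this difficulty. It is a linear relative of the
positivity in Maison's form of the Einstein equations \cite{Maison}.

\begin{proposition}\label{prop:positive}
The form is negative definite on $\cT$. Consequently it is positive definite on $\cT^\perp$, and $M>0$.
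\end{proposition}

\begin{proof}
By Proposition~\ref{prop:data}(iv) we must show that $\sum_j\Phi_jQ_j>0$ for a Maxwell potential $A$ with $\Phi\ne0$ and $\Phi_j=0$ on
all axis rods. Write
\[
G=-W\,dt^2+\gamma_{ik}(d\phi^i-\omega^idt)(d\phi^k-\omega^kdt),\qquad W=\rho^2/\det\gamma,
\]
and put
\[
u=\bigl(A(m_1),A(m_2)\bigr),\qquad \xi=\gamma^{-1}u,\qquad \varphi=A(\partial_t)+u\cdot\omega,\qquad E=d\varphi-u\cdot d\omega .
\]
By (R1)--(R3), $\det\gamma$ is locally a positive function times the product of the defining functions of the axis rods. On these rods
$(\adj\gamma)u$ vanishes, because $A(v_j)=0$. So $\xi$ is smooth on $\cO$. The same argument applies to $\omega=-\gamma^{-1}(G_{01},G_{02})$.

We have $G^{-1}dA=-W^{-1}E\,(\partial_t+\omega)+\gamma^{-1}du$. So Maxwell's equations read
\[
d(\rho W^{-1}\st E)=0,\qquad d(\rho\,\st\gamma^{-1}du)=\rho W^{-1}d\omega\wedge\st E .
\]
For a constant $\xi_0\in\Span(m_1,m_2)$ the function $G\xi_0$ solves the same equations, by \eqref{eq:einstein}, and has $\varphi=0$.
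This gives $d(\rho\,\st\gamma^{-1}d\gamma)\,\xi_0=-\rho W^{-1}d\omega\wedge\st(\gamma\xi_0\cdot d\omega)$. Since
$d\xi=\gamma^{-1}du-\gamma^{-1}d\gamma\,\xi$, we obtain
\[
d(\rho\,\st d\xi)=\rho W^{-1}d\omega\wedge\st d\varphi-\rho\,\gamma^{-1}d\gamma\wedge\st d\xi .
\]
Hence the $1$-form $\chi=\rho\,\st(W^{-1}\varphi E+u\cdot d\xi)$ satisfies
\begin{equation}\label{eq:energy}
d\chi=\rho\bigl(W^{-1}|\nabla\varphi|^2+\gamma_{ik}\nabla\xi^i\cdot\nabla\xi^k\bigr)\,d\rho\wedge dz ,
\end{equation}
as the two terms that contain $u\cdot d\omega$ cancel.

We integrate over a large half-disc. The form $\rho\,\st d\xi$ is smooth and pulls back to zero on the axis. The form
$\rho W^{-1}\st E=-dt(\rho\,\st G^{-1}dA)$ is smooth by Lemma~\ref{lem:smooth}, and it pulls back to zero on the axis rods. On a horizon
rod $v_h=\tau_h(\partial_t+\omega)$, so $\varphi=\Phi_h/\tau_h$ and $\int_{I_h}\chi=-2\Phi_hQ_h$.

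At infinity $W\to1$ and $\omega=O_1(r^{-4})$, so $\rho W^{-1}\varphi E=O(r^{-3})$. Since $u_i$ vanishes for $r_i=0$ and $du=O(r^{-3})$,
we have $u_i=O(r_ir^{-3})$, and hence $r_i\xi^i=O(r^{-3})$ by (R4). Also $d\gamma_{ik}=O\bigl(r_ir_k(r_1^{-1}+r_2^{-1})\bigr)$. With
$\rho=r_1r_2$ this gives
\[
\rho\,u\cdot d\xi=\rho\,(\xi\cdot du-\xi\cdot d\gamma\,\xi)=O(r^{-5}).
\]
So the integral over the arc tends to zero. The boundary orientation of the axis is that of decreasing $z$, and Stokes' theorem gives
$2\sum_h\Phi_hQ_h=\int_\cO d\chi\ge0$. In case of equality $\varphi$ is constant, hence zero, and then $\Phi=0$.

Since $\dim\cT=N$, the complement $\cT^\perp$ is positive definite. Since $0\ne\tau\in\cT$, we have $M>0$.
\end{proof}

\section{Two horizons: proof of Theorem~\ref{thm:main}(a)}\label{sec:pair}
From now on the argument is linear algebra. For a non-degenerate subspace $E$, let $P_E$ be the quadratic form that assigns to $F$ the
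square $\ip{F_E}{F_E}$ of its orthogonal projection $F_E$ to $E$. If $E\subset E'$ are non-degenerate, then
$P_{E'}-P_E=P_{E'\ominus E}$, where $E'\ominus E$ is the orthogonal complement of $E$ in $E'$. So
\begin{equation}\label{eq:mono}
P_{E'}\le P_E\ \text{ if the positive indices agree},\qquad P_{E'}\ge P_E\ \text{ if the negative indices agree}.
\end{equation}
Determinants of quadratic forms on a Euclidean space are taken in an orthonormal basis.

\subsection{The determinant inequality}
The following proposition is proved in Appendix~\ref{app:det}.

\begin{proposition}\label{prop:det}
Let $V$ be a Euclidean space of dimension $d\ge1$ with the squared norm $I$, and let $t_1<\dots<t_{d+1}$. Let $C_j,C'_j$, $1\le j\le d$,
be quadratic forms on $V$, and put $C_0=C'_{d+1}=0$. Suppose that the following hold.
\begin{enumerate}[leftmargin=*,label=\textup{(H\arabic*)}]
\item There are subspaces $V_1\subset\dots\subset V_d$ and $V'_1\supset\dots\supset V'_d$ with $\dim V_j=j-1$ and $\dim V'_j=d-j$ such
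that $C_j\ge P_{V_j}$ and $C'_j\ge P_{V'_j}$.
\item For each $i\in\{1,\dots,d\}$ there are linear forms $\psi_1,\dots,\psi_{d+1}$ such that $C_j\ge\sum_{l\le j}\psi_l^2$ for $j\le i$
and $C'_j\ge\sum_{l>j}\psi_l^2$ for $j\ge i$, with equality in both for $j=i$.
\item $\sum_{j=1}^d(t_{j+1}-t_j)(C_j+C'_j-I)\le0$.
\end{enumerate}
Then the numbers $X_a=\det(C_{a-1}+C'_a)$, $1\le a\le d+1$, satisfy $X_a+X_b\le1$ for $a\ne b$.
\end{proposition}

\subsection{The magnetic and the electric space}\label{subsec:two}
We apply Proposition~\ref{prop:det} to the two Euclidean spaces
\[
V=K\cap\cT^\perp,\qquad \tilde V=\cT\cap\tau^\perp,
\]
where $\cT$ carries the norm $|F|^2=-\ip FF$. The dimension of $V$ is the number of bounded axis rods, and that of $\tilde V$ is $N-1$.
Both are positive, and $\cT^\perp=V\oplus\R e_1\oplus\R e_2$.

For an axis rod $I_j$ put
\[
P_j=P_{\cL_j},\qquad P'_j=P_{\cR_j},\qquad \cT_j^-=\cT\cap\cL_j,\qquad \cT_j^+=\cT\cap\cR_j,
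\]
so that $\cT=\cT_j^-\oplus\cT_j^+$. By Proposition~\ref{prop:data}(ii), $\cL_j$ is non-degenerate with the negative index $\dim\cT_j^-$.
Hence $\cL_j^\circ=\cL_j\ominus\cT_j^-$ is positive definite, and every subspace between $\cT_j^-$ and $\cL_j$ is non-degenerate. The same
holds for $\cR_j^\circ=\cR_j\ominus\cT_j^+$, and every subspace that contains $\cT$ is non-degenerate. On $V$ we have
$P_j=P_{\cL_j^\circ}$ and $P'_j=P_{\cR_j^\circ}$. On $\cT$ we define
\begin{equation}\label{eq:B}
B_j(F)=|F|^2+P_j(F)=\bigl|F_{\cT\ominus\cT_j^-}\bigr|^2+P_{\cL_j^\circ}(F),\qquad B'_j(F)=|F|^2+P'_j(F).
\end{equation}
These forms are non-negative, with the kernels $\cT_j^-$ and $\cT_j^+$.

We call the midpoints of the horizon rods and the turning points between two axis rods the \emph{nodes}. Each bounded axis rod $I_j$
lies between two consecutive nodes. Let $\ell_j>0$ be their distance.

\begin{lemma}\label{lem:lengths}
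With sums over the bounded axis rods,
\[
\sum_j\ell_j\bigl(P_j+P'_j-\ip\cdot\cdot\bigr)\le0\quad\text{on }V,\qquad
\sum_j\ell_j\bigl(B_j+B'_j-|\cdot|^2\bigr)<0\quad\text{on }\tilde V\setminus\{0\}.
\]
\end{lemma}

\begin{proof}
Let $F\in K\cap\tau^\perp$ and $d_l=\varepsilon_{l-1}\ip F{f_l}^2-\varepsilon_l\ip F{f'_l}^2$. Then $\sum_lw_ld_l=0$ by
\eqref{eq:virial}. Also $\sum_ld_l=0$, and $\sum_{l\le j}d_l=P_j(F)+P'_j(F)-\ip FF$. At the ends of a horizon rod $I_h$,
\[
d_h=\ip F{f_h}^2+\ip F{f'_h}^2,\qquad d_{h+1}=-\ip F{f_{h+1}}^2-\ip F{f'_{h+1}}^2 .
\]
In $\sum_lw_ld_l$ replace both ends of each horizon rod by its midpoint, and sum by parts. This gives
\[
\sum_j\ell_j\bigl(P_j(F)+P'_j(F)-\ip FF\bigr)=-\sum_h\tfrac12(w_{h+1}-w_h)(d_h-d_{h+1})\le0 .
\]
For $F\in\tilde V$ the left side is the second sum of the lemma. If moreover $F\ne0$ and $h$ is the largest index with $F_h\ne0$, then
$\ip F{f_{h+1}}\ne0$, so the inequality is strict.
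\end{proof}

For the horizon component $H$ over $I_h$ put
\begin{equation}\label{eq:X}
X_H=\det\bigl((P_{h-1}+P'_{h+1})|_V\bigr),\qquad \tilde X_H=\det\bigl((B'_{h-1}+B_{h+1})|_{\tilde V}\bigr).
\end{equation}

\begin{lemma}\label{lem:sums}
For $H\ne H'$ we have $X_H+X_{H'}\le1$ and $\tilde X_H+\tilde X_{H'}<1$.
\end{lemma}

\begin{proof}
For the first inequality let the $t_l$ be the nodes. If $I_j$ is the $i$-th bounded axis rod, put $C_i=P_j|_V$ and $C'_i=P'_j|_V$, and
note that $\dim\cL_j^\circ=i$. Condition (H3) is Lemma~\ref{lem:lengths}. By symmetry it suffices to check (H1) and (H2) for the $C_i$.
By \eqref{eq:mono}, $P_j\ge P_{\cL_j+\cT}$. On $V$ the right side is the form of the projection to $(\cL_j+\cT)\cap\cT^\perp$. This
space contains $V_i=V\cap(\cL_j+\cT)$, which has dimension $i-1$. This gives (H1). For (H2) let $I_{j'}$ be an axis rod with $j'\le j$.
By \eqref{eq:mono}, $P_{j'}\ge P_{\cL_{j'}+\cT_j^-}$. On $V$ the right side is the form of the projection to
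$(\cL_{j'}+\cT_j^-)\ominus\cT_j^-$. As $j'$ varies, these spaces form a complete flag in $\cL_j^\circ$. An orthonormal basis adapted to
the flag gives the linear forms $\psi_1,\dots,\psi_i$. Proposition~\ref{prop:det} now gives $X_H+X_{H'}\le1$.

For the second inequality let $h_1<\dots<h_N$ be the indices of the horizon rods, and $t_1,\dots,t_N$ their midpoints. On $\tilde V$ put
\[
C'_i=B_{h_i+1},\qquad C_i=B'_{h_{i+1}-1},\qquad 1\le i\le N-1 .
\]
For $h_i<j<h_{i+1}$ we have $B_j\ge C'_i$ and $B'_j\ge C_i$ by \eqref{eq:mono}, and the $\ell_j$ of these rods add up to $t_{i+1}-t_i$.
For $j<h_1$ we have $B_j\ge|\cdot|^2$, and for $j>h_N$ we have $B'_j\ge|\cdot|^2$. So Lemma~\ref{lem:lengths} gives (H3), with a negative
definite left side.

We check (H1) and (H2) for the $C'_i$. Let $\cT_{(i)}=\Span(\delta_{h_1},\dots,\delta_{h_i})$. By \eqref{eq:B}, (H1) holds with
$V'_i=\tilde V\cap(\cT\ominus\cT_{(i)})$. This space has dimension $N-1-i$, because $\tau\notin\cT_{(i)}$. For (H2) fix $i$. For
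$i\le m\le N$ let $E_m=\cL_{h_i+1}+\cT_{(m)}$, and let $D_m=|\cdot|^2+P_{E_m}$ on $\cT$. The space $E_m$ lies between $\cT_{(m)}$ and
$\cL_{h_m+1}$, so it is non-degenerate with the negative index $m$. By \eqref{eq:mono}, $B_{h_m+1}\ge D_m$, with equality for $m=i$.
Moreover $D_N=0$, and $D_{m-1}-D_m$ is the square of a linear form $\psi_m$, since $E_m\ominus E_{m-1}$ is a negative line. This is (H2).

Since (H3) is strict, the hypotheses still hold after all $C_i,C'_i$ are multiplied by a number slightly larger than $1$. Also
$B'_{h_1-1}=B_{h_N+1}=0$, in agreement with the convention $C_0=C'_N=0$. So Proposition~\ref{prop:det} gives
$\tilde X_H+\tilde X_{H'}<1$.
\end{proof}

\subsection{The order as a determinant}\label{subsec:order}
We write $\Vol$ for the square root of the absolute value of the Gram determinant of a list of vectors. A non-degenerate subspace in the
list stands for an orthonormal basis of it. By Proposition~\ref{prop:data}(i),(ii),
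\begin{equation}\label{eq:vols}
\Vol(\delta_0,\dots,\delta_{j-1})^2=\prod_{l\le j}c_l^{-1},\quad \Vol(\delta_{j+1},\dots,\delta_n)^2=\prod_{l>j}c_l^{-1},\quad
\Vol(\delta_0,\dots,\delta_n)^2=\prod_lc_l^{-1}.
\end{equation}
That the same numbers $c_l$ occur in the first two products is the balance condition (R2).

We need two elementary facts. Let $\pdet$ denote the product of the non-zero eigenvalues. First, if $B,B'$ are non-negative forms with
complementary kernels on a Euclidean space, then
\begin{equation}\label{eq:detsum}
\det(B+B')=\Vol(\ker B,\ker B')^2\,\pdet B\,\pdet B' .
\end{equation}
Indeed, this is clear with the orthogonal complements of the kernels in place of the kernels, and the two volumes are equal. Second, let
$(u_i)$ be an orthonormal basis of $\cL_j^\circ$, and let $\bar u_i$ be the projections to $\cT^\perp$. Let $\Xi$ be the matrix of the
products of the $u_i$ with an orthonormal basis of $\cT\ominus\cT_j^-$. Then
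\begin{equation}\label{eq:gram}
\bigl(\ip{\bar u_i}{\bar u_{i'}}\bigr)=I+\Xi\,\Xi^T,\qquad B_j|_{\cT\ominus\cT_j^-}=I+\Xi^T\Xi .
\end{equation}
In particular the $\bar u_i$ have the squared volume $\pdet B_j$. The same holds for $\cR_j^\circ$ and $B'_j$.

\begin{lemma}\label{lem:order}
Every horizon component satisfies $p_H|M_H|\le M\,(X_H\tilde X_H)^{1/2}$.
\end{lemma}

\begin{proof}
Put $\nu=\delta_h/|\delta_h|$, $\hat\tau=\tau/|\tau|$, $\kappa=(c_hc_{h+1})^{1/2}|\delta_h|$, and
$\Omega=\Vol(\cT_{h-1}^-,\nu,\cT_{h+1}^+)$. Replacing $\delta_{h-1},\delta_{h+1}$ by $e_1,e_2$ in the standard basis multiplies its
volume by $p_H$. So by \eqref{eq:vols},
\begin{equation}\label{eq:p}
p_H=\kappa\Vol(\cL_{h-1},\nu,\cR_{h+1},e_1,e_2)=\kappa\,\Omega\,X_H^{1/2}.
\end{equation}
For the second equality, split $\cL_{h-1}=\cT_{h-1}^-\oplus\cL_{h-1}^\circ$ and $\cR_{h+1}=\cT_{h+1}^+\oplus\cR_{h+1}^\circ$. The list
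then contains a basis of $\cT\oplus\R e_1\oplus\R e_2$ of volume $\Omega$. The projections of the remaining vectors to $V$ have the
squared volume $X_H$.

Next, the spaces $\cL_{h+1}$ and $\cR_{h-1}$ span $\cH$ and meet in $\R\nu$. Computing the volume of the standard basis modulo $\nu$ we
find
\[
\Vol(\delta_0,\dots,\delta_n)=\frac{\Vol(\delta_0,\dots,\delta_h)\Vol(\delta_h,\dots,\delta_n)}{|\delta_h|}\,
\Vol(\cL_{h+1}\ominus\nu,\ \cR_{h-1}\ominus\nu).
\]
By \eqref{eq:vols} the last factor equals $\kappa$. We split off $\cT\ominus\nu$ as before. The volume of the projections of
$\cL_{h+1}^\circ$ and $\cR_{h-1}^\circ$ to the Euclidean space $\cT^\perp$ is at most the product of their separate volumes. So
\eqref{eq:gram} and \eqref{eq:detsum} give
\[
\kappa^2\le\Vol(\cT_{h+1}^-\ominus\nu,\ \cT_{h-1}^+\ominus\nu)^2\,\pdet B_{h+1}\,\pdet B'_{h-1}
=\det\bigl((B'_{h-1}+B_{h+1})|_{\cT\ominus\nu}\bigr).
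\]
The form $B'_{h-1}+B_{h+1}$ has $\nu$ in its kernel, and the orthogonal projection from $\tilde V$ to $\cT\ominus\nu$ has the determinant
$\pm\ip\nu{\hat\tau}$. Hence
\begin{equation}\label{eq:kappa}
\kappa\,|\ip\nu{\hat\tau}|\le\tilde X_H^{1/2}.
\end{equation}

Finally, $\Omega$ is at most the distance from $\nu$ to $\cT_{h-1}^-+\cT_{h+1}^+$, and this space contains $\tau-\tau_h\delta_h$. So
$\Omega\,|\tau_h\delta_h|\le|\tau|$. By Proposition~\ref{prop:data}(v),
\[
\Omega\,\frac{|M_H|}M=\Omega\,\frac{|\tau_h\delta_h|}{|\tau|}\,|\ip\nu{\hat\tau}|\le|\ip\nu{\hat\tau}| .
\]
Together with \eqref{eq:p} and \eqref{eq:kappa} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We have $M>0$ by Proposition~\ref{prop:positive}. By Lemma~\ref{lem:order}, the Cauchy--Schwarz inequality, and Lemma~\ref{lem:sums},
\[
p_H|M_H|+p_{H'}|M_{H'}|\le M\,(X_H+X_{H'})^{1/2}(\tilde X_H+\tilde X_{H'})^{1/2}<M .\qedhere
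\]
\end{proof}

\section{The axis rods: proof of Theorem~\ref{thm:main}(b)}\label{sec:axis}
For a bounded axis rod $I_j$ let $E_j$ be the non-negative form $(P_j+P'_j)\oplus(B_j+B'_j)$ on the Euclidean space $V\oplus\tilde V$.

\begin{lemma}\label{lem:axis}
$\det E_j\ge\min(x_j^2,y_j^2)$.
\end{lemma}

\begin{proof}
Let $(u_i)$ and $(u'_i)$ be orthonormal bases of $\cL_j^\circ$ and $\cR_j^\circ$. Together they have $\dim V+1$ elements. Project them to
$V$, omit one, and take the squared volume of the rest. Let $\Sigma$ be the sum of these numbers over the omitted $u_i$, and $\Sigma'$ the
sum over the omitted $u'_i$. By the Cauchy--Binet formula, $\det\bigl((P_j+P'_j)|_V\bigr)=\Sigma+\Sigma'$.

Let $\Lambda,\Lambda'$ be the largest eigenvalues of the Gram matrices of the projections $\bar u_i$, respectively $\bar u'_i$, to
$\cT^\perp$, and put $\Omega=\Vol(\cT_j^-,\cT_j^+)$. Replacing $\delta_j$ by $e_2$ in the standard basis multiplies its volume by
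$|y_j|$. So by \eqref{eq:vols},
\[
|y_j|=\Vol(\cL_j,\cR_j,e_2)=\Omega\Vol\bigl((\bar u_i),(\bar u'_i),e_2\bigr).
\]
We expand the last determinant along $e_1$. The $\bar u'_i$ are orthogonal to $e_1$, and $\sum_i\ip{\bar u_i}{e_1}^2\le\Lambda$. Hence
$y_j^2\le\Omega^2\Lambda\Sigma$. In the same way $x_j^2\le\Omega^2\Lambda'\Sigma'$.

By \eqref{eq:gram}, $B_j\le\Lambda|\cdot|^2$ and $\pdet B_j\ge\Lambda$, and similarly for $B'_j$. So by \eqref{eq:detsum} the form
$B_j+B'_j$ on $\cT$ has determinant at least $\Omega^2\Lambda\Lambda'$, and its eigenvalues are at most $\Lambda+\Lambda'$. Its
determinant on the hyperplane $\tilde V$ is therefore at least $\Omega^2\Lambda\Lambda'/(\Lambda+\Lambda')$. Altogether
\[
\det E_j\ge\Bigl(\frac{y_j^2}\Lambda+\frac{x_j^2}{\Lambda'}\Bigr)\frac{\Lambda\Lambda'}{\Lambda+\Lambda'}
=\frac{\Lambda'y_j^2+\Lambda x_j^2}{\Lambda+\Lambda'}.\qedhere
\]
\end{proof}

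\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Lemma~\ref{lem:lengths} the average of the $E_j$ with the weights $\ell_j$ is at most the squared norm, and it is strictly smaller on
$\tilde V\ne0$. So its determinant is less than $1$. Since $\log\det$ is concave, $\det E_j<1$ for some $j$. By Lemma~\ref{lem:axis} one
of the integers $x_j,y_j$ vanishes.
\end{proof}

\section{The way forward}\label{sec:outlook}
We conjecture that \eqref{eq:main} extends to all components at once, that is,
\[
\sum_Hp_H|M_H|<M\qquad\text{for }N\ge2 .
\]
This would show that every regular biaxisymmetric black hole with a disconnected horizon contains a ring. Proposition~\ref{prop:det} does
not extend to three determinants. On $\R^2$ with the coordinates $x,y$, and with $t=(0,\frac12,1)$, the forms
\[
C_1=\tfrac12x^2,\qquad C_2=\tfrac12x^2+y^2,\qquad C'_1=x^2+\tfrac12y^2,\qquad C'_2=\tfrac12y^2
\]
satisfy its hypotheses and give $(X_1,X_2,X_3)=(\frac12,\frac14,\frac12)$. A proof for $N\ge3$ should therefore use more of the identity
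\eqref{eq:virial}. In Lemma~\ref{lem:lengths} we kept only the sign of the terms that come from the horizons.

The lengths of the horizon rods enter our estimates only through the strictness in Lemma~\ref{lem:lengths}. This suggests that the result
also holds for degenerate horizons. To prove it one needs a version of Proposition~\ref{prop:data} in which two turning points coincide.
Without the two rotational symmetries the balance problem is beyond the reach of this method.

\section*{Computation}
None of the arguments relies on numerical or symbolic computation.

\appendix
\section{The linear system}\label{app:linear}
This appendix proves Lemma~\ref{lem:linear}. We use the identities
\begin{equation}\label{eq:ids}
\lambda(\varrho+z-k)=\rho^2,\qquad \lambda^2+\rho^2=2\lambda\varrho,\qquad \rho\,\st d(1/\varrho)=-d\bigl((z-k)/\varrho\bigr).
\end{equation}

\subsection{Existence and symmetry}
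By \eqref{eq:einstein}, \eqref{eq:ids}, and $dJ=-J\wedge J$, we have
$\cA\wedge\cA=\frac\lambda{2\varrho}J\wedge J=-d\cA$. So \eqref{eq:BZ} is integrable. With $\zeta=z+i\rho$,
\[
\cA=\tfrac12J-\frac{(\bar\zeta-k)J_\zeta\,d\zeta+(\zeta-k)J_{\bar\zeta}\,d\bar\zeta}{2\varrho}.
\]
Near the branch point put $\zeta=k+\varpi^2$, so that $\varrho=\varpi(\bar\zeta-k)^{1/2}$. Since $G$ is real-analytic, $\cA$ extends to a
flat holomorphic connection in the independent variables $(\varpi,\bar\zeta)$ near $(0,\bar k)$. Hence the solutions are holomorphic in
these variables, and they are single-valued on the simply connected cover. Also $(\Psi-\Psi^\sigma)/\varrho$ is even in $\varpi$, so it is
real-analytic on $\cO$ near the branch point.

Near $\partial_+$ the function $\varrho$ is smooth and $\lambda G^{-1}=-\adj G/(\varrho+z-k)$ is smooth. By Lemma~\ref{lem:smooth}, $\cA$
is then smooth up to $\partial_+$, and so is $\Psi$. This gives existence and uniqueness. The relations $\cA^\sigma=J-\cA$ and
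$\cA^TG=G\cA$ show that $\Theta=\Psi^TG\Psi^\sigma$ is constant. At the branch point $\Psi^\sigma=\Psi$, so $\Theta$ is symmetric. This
is (a).

\subsection{The value on the axis}
Let $z_0\in I_j$ and $k=z_0+i\epsilon$. We integrate \eqref{eq:BZ} along the segment $z=z_0$, $0\le\rho\le\epsilon$, from $\partial_+$ to
the branch point. On it $\varrho=-i(\epsilon^2-\rho^2)^{1/2}$ and $|\lambda|\le\rho^2/\epsilon$. By Lemma~\ref{lem:smooth}, $J_z$ is
bounded and $\rho J_\rho=2v_j\otimes\pi_j(z_0)+O(\rho^2)$. So
\[
\cA_\rho=\frac\lambda{\rho\varrho}\,v_j\otimes\pi_j(z_0)+O\bigl(\rho/|\varrho|\bigr),\qquad
\int_0^\epsilon\Bigl|\frac\lambda{\rho\varrho}\Bigr|\,d\rho\le1,\qquad \int_0^\epsilon\frac\rho{|\varrho|}\,d\rho=\epsilon .
\]
At the branch point we thus have $\Psi=I+O(1)\,v_j\otimes\pi_j(z_0)+O(\epsilon)$ and $\Theta=\Psi^TG(\epsilon,z_0)\Psi$. Since
$G(0,z_0)v_j=0$, this gives (c).

\subsection{The behaviour at infinity}
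Over the region of large $r$ the cover has two sheets, on which $\varrho=\pm\frac12r^2(1+O_1(r^{-2}))$. The curve $\partial_+$ ends on the
first sheet as $z\to\infty$ and on the second as $z\to-\infty$. Let $G_0=\diag(-1,r_1^2,r_2^2)$ be the flat solution. Direct
differentiation shows that its linear system is solved by $G_0^{-1}D$ and by $G_0^{-1}D'$, where
\[
D=\diag\Bigl(-1,\ \lambda+r_1^2,\ \frac\lambda{\lambda+r_1^2}\Bigr),\qquad
D'=\diag\Bigl(-1,\ \frac\lambda{\lambda-r_2^2},\ r_2^2-\lambda\Bigr).
\]
We use $D$ on the first sheet and $D'$ on the second. On the two ends of $\partial_+$,
\begin{equation}\label{eq:flatends}
G_0^{-1}D=\diag\bigl(1,1,2(z-k)\bigr)^{-1},\qquad\text{respectively}\qquad G_0^{-1}D'=\diag\bigl(1,2(k-z),1\bigr)^{-1}.
\end{equation}
Since $\lambda\lambda^\sigma=-r_1^2r_2^2$, we also have $DG_0^{-1}(D')^\sigma=\eta$.

Consider the first sheet. We have $\lambda+r_1^2=\varrho+\frac12r^2+k$ and $(\lambda-r_2^2)(\lambda+r_1^2)=2k\lambda$. So, up to factors
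$1+O_1(r^{-2})$, the function $\lambda$ equals $r_2^2$, and the entries $D_0,D_1,D_2$ of $D$ equal $-1$, $r^2$, and $r_2^2/r^2$. Let
$\Gamma=GG_0^{-1}$. By (R4), $\Gamma=I+O_1(r^{-2})$, and
\[
\Gamma_{01}=O_1(r^{-4}),\qquad \Gamma_{20}=r_2^2O_1(r^{-4}),\qquad \Gamma_{21}=r_2^2O_1(r^{-6}).
\]
Conjugation by $D$ multiplies the entry $(a,b)$ by $D_b/D_a$, which is bounded except for these three entries. It follows that
\begin{equation}\label{eq:Gamma}
D^{-1}\Gamma D=I+O(r^{-2}),\qquad D^{-1}(d\Gamma)D=O(r^{-2}r_2^{-1}).
\end{equation}
Write $\Psi=G_0^{-1}DY$. Since $J-G_0^{-1}dG_0=G_0^{-1}\Gamma^{-1}(d\Gamma)G_0$, the system \eqref{eq:BZ} becomes
\[
dY=-\frac{\lambda+\rho\,\st}{2\varrho}\bigl(D^{-1}\Gamma^{-1}(d\Gamma)D\bigr)\,Y .
\]
Here $(|\lambda|+\rho)/|\varrho|=O(r_2/r)$, so $dY=O(r^{-3})\,Y$ by \eqref{eq:Gamma}. Gronwall's inequality along rays and arcs gives
$Y=Y_++O_1(r^{-2})$ with a constant matrix $Y_+$. Exchanging the indices $1$ and $2$ we obtain $\Psi=G_0^{-1}D'(Y_-+O_1(r^{-2}))$ on the
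second sheet, and \eqref{eq:Gamma} holds there with $D'$. By \eqref{eq:flatends}, $Y_\pm$ are the limits in (b). At a point of the first
sheet, with $D''=(D')^\sigma$,
\[
\Theta=\bigl(Y_++o(1)\bigr)^T\,(DG_0^{-1}D'')\,(D''^{-1}\Gamma D'')\,\bigl(Y_-+o(1)\bigr)\longrightarrow Y_+^T\eta\,Y_- .
\]
This is (b).

\subsection{The Maxwell potentials}
The function $A$ of (d) is the sum of $G\Psi c/\varrho$ over the two sheets. It is smooth at the branch point, as we saw. It is smooth up
to the axis, because $G\Psi^\sigma=\Psi^{-T}\Theta$ is smooth up to $\partial_+$. On the first sheet $G\Psi/\varrho=\Gamma DY/\varrho$ and
$D/\varrho=\diag(0,2,0)+O_1(r^{-2})$. So this sheet contributes a constant multiple of $d\phi^1$, up to $O_1(r^{-2})$. Likewise the second
sheet contributes a multiple of $d\phi^2$.

By \eqref{eq:ids}, $\rho\,\st(J-\cA)=(\varrho+z-k)\cA$, and therefore
\[
\rho\,\st G^{-1}d\Bigl(\frac{G\Psi}\varrho\Bigr)=-d\Bigl(\frac{\varrho+z-k}\varrho\,\Psi\Bigr).
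\]
Summing over the sheets gives $\rho\,\st G^{-1}dA=2\,db$ with
\[
b=-\Psi c+\frac\lambda{2\varrho}\,(\Psi-\Psi^\sigma)\,c .
\]
Near $\partial_+$ the function $\lambda\Psi^\sigma=-(\varrho+z-k)^{-1}(\adj G)\Psi^{-T}\Theta$ is smooth. It vanishes at the turning
points, where $G$ has rank at most one. Since $\lambda=0$ on $\partial_+$, this proves (d). \qed

\section{The determinant inequality}\label{app:det}
We prove Proposition~\ref{prop:det}. Let $a<b$. After an affine change we may assume $t_a=0$ and $t_b=1$. Put $\ell_j=t_{j+1}-t_j$. Fix
$\sigma\in[0,1]$, and let $\mathsf h(x)=x^\sigma(1-x)^{1-\sigma}$, with $0^0=1$. We show that
\begin{equation}\label{eq:gibbs}
X_a^\sigma X_b^{1-\sigma}\le\mathsf h(\sigma).
\end{equation}
If $X_a+X_b>0$, the choice $\sigma=X_a/(X_a+X_b)$ turns \eqref{eq:gibbs} into $X_a+X_b\le1$. Below, products over $l$ without a stated
range run over the $d-1$ indices $l\ne a,b$.

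\subsection{A splitting of the hypothesis}
By (H3) and (H1),
\begin{equation}\label{eq:S}
\sum_{j<b}\ell_jC_j+\sum_{j\ge a}\ell_jC'_j\le S:=I+\sum_{j<a}\ell_j(I-P_{V'_j})+\sum_{j\ge b}\ell_j(I-P_{V_j}).
\end{equation}
Let $m_l=\max(1-t_l,1,t_l)$. Orthonormal bases adapted to the two flags give
\[
S=I+\sum_{l<a\text{ or }l>b}(m_l-1)\,u_l^2 ,
\]
with linear forms $u_l$ of norm $1$. For $l<a$ the form $u_l$ vanishes on $V'_l$, and for $l>b$ it vanishes on $V_{l-1}$. By Sylvester's
identity and Hadamard's inequality, for every subspace $U\subset V$,
\begin{equation}\label{eq:hadamard}
\det(S|_U)\le\prod_{u_l|_U\ne0}m_l .
\end{equation}

Put $\theta_l=\min(\sigma,1-1/m_l)$ for $l<a$, $\theta_l=t_l$ for $a\le l\le b$, and $\theta_l=\max(\sigma,1/m_l)$ for $l>b$. The
numbers $\alpha_l=\theta_lm_l$ are non-increasing for $l\le a$ and non-decreasing for $l\ge a$, with $\alpha_a=0$ and $\alpha_b=1$. The
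numbers $\beta_l=(1-\theta_l)m_l$ are non-increasing for $l\le b$ and non-decreasing for $l\ge b$, with $\beta_b=0$ and $\beta_a=1$. So
the forms
\begin{align*}
S_1&=\sum_{j<a}(\alpha_j-\alpha_{j+1})\,C_j+\sum_{j\ge a}(\alpha_{j+1}-\alpha_j)\,C'_j,\\
S_2&=\sum_{j<b}(\beta_j-\beta_{j+1})\,C_j+\sum_{j\ge b}(\beta_{j+1}-\beta_j)\,C'_j
\end{align*}
have non-negative coefficients. Since $\alpha_l+\beta_l=m_l$, their sum is the left side of \eqref{eq:S}.

Apply (H2) with $i=a-1$ to the $C_j$ and with $i=a$ to the $C'_j$, omitting either step if the corresponding sum in $S_1$ is empty. This
gives $d$ linear forms $\psi_l$, $l\ne a$, with $C_{a-1}+C'_a=\sum_{l\ne a}\psi_l^2$ and $S_1\ge\sum_{l\ne a}\alpha_l\psi_l^2$. The same
argument applies to $S_2$. Hence
\[
\det S_1\ge X_a\prod_l\theta_lm_l,\qquad \det S_2\ge X_b\prod_l(1-\theta_l)m_l .
\]
Let $\xi_1,\dots,\xi_d\in[0,1]$ be the eigenvalues of $S_1$ relative to $S$. Since $S_2\le S-S_1$ and $\det S\le\prod_lm_l$, we obtain
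\begin{equation}\label{eq:almost}
X_a^\sigma X_b^{1-\sigma}\prod_l\mathsf h(\theta_l)\le\prod_{i=1}^d\mathsf h(\xi_i).
\end{equation}
All factors $\mathsf h(\theta_l)$ are positive.

\subsection{Majorisation}
\begin{lemma}\label{lem:major}
Consider the numbers $1/m_l$ for $l<a$ and $1-t_l$ for $a<l<b$. For each $i\le b-2$, the product of the $i$ largest of them is at most
the product of the $i$ largest of the numbers $1-\xi_1,\dots,1-\xi_d$.
\end{lemma}

\begin{proof}
The numbers decrease as $l$ moves away from $a$ on either side. So the $i$ largest can be taken to be those with $l_1\le l\le l_2$,
$l\ne a$, for some $l_1\le a\le l_2<b$ with $l_2-l_1=i$. Put $V'_0=V$. By (H1), $V_j\cap V'_{l_1-1}$ has dimension at least $j-l_1$. We
can therefore choose subspaces $U_a\subset\dots\subset U_{l_2}=U$ with $U_j\subset V_j\cap V'_{l_1-1}$ and $\dim U_j=j-l_1$.

The forms $u_l$ with $l<l_1$ or $l>b$ vanish on $U$. So $\det(S|_U)\le\prod_{l_1\le l<a}m_l$ by \eqref{eq:hadamard}. On the other hand,
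by (H1),
\[
S-S_1\ge S_2\ge\sum_{a\le j<b}\ell_jP_{V_j}\ge\sum_{a\le j<b}\ell_jP_{U_{\min(j,l_2)}} .
\]
The last form has the eigenvalue $1$ on $U_a$ and the eigenvalue $1-t_l$ on $U_l\ominus U_{l-1}$. Hence
\[
\frac{\det\bigl((S-S_1)|_U\bigr)}{\det(S|_U)}\ge\prod_{l_1\le l<a}\frac1{m_l}\prod_{a<l\le l_2}(1-t_l).
\]
Since $\dim U=i$, the min--max principle bounds the left side by the product of the $i$ largest eigenvalues of $S-S_1$ relative to $S$.
\end{proof}

The hypotheses are symmetric under reversing the order of the indices and exchanging primed and unprimed forms. So the statement of
Lemma~\ref{lem:major} also holds for the numbers $t_l$, $a<l<b$, and $1/m_l$, $l>b$, compared with $\xi_1,\dots,\xi_d$.

\subsection{Convexity}
The function $\varphi(x)=\log\bigl(\mathsf h(\sigma)/\mathsf h(x)\bigr)$ is convex and non-negative on $[0,1]$, and it vanishes at
$\sigma$. Put
\[
g_+(x)=\varphi\bigl(\max(x,\sigma)\bigr),\qquad g_-(x)=\varphi\bigl(\min(1-x,\sigma)\bigr).
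\]
Both functions are non-decreasing and convex, and $\varphi(x)=g_+(x)+g_-(1-x)$. By the choice of $\theta_l$, we have
$g_-(1/m_l)=\varphi(\theta_l)$ for $l<a$ and $g_+(1/m_l)=\varphi(\theta_l)$ for $l>b$. Lemmas~\ref{lem:major} and~\ref{lem:weyl} now give
\[
\sum_{i=1}^d\varphi(\xi_i)\ge\sum_{l<a}g_-(1/m_l)+\sum_{a<l<b}\bigl(g_-(1-t_l)+g_+(t_l)\bigr)+\sum_{l>b}g_+(1/m_l)
=\sum_{l\ne a,b}\varphi(\theta_l).
\]
The left side has $d$ terms and the right side has $d-1$. So $\prod_i\mathsf h(\xi_i)\le\mathsf h(\sigma)\prod_l\mathsf h(\theta_l)$.
With \eqref{eq:almost} this proves \eqref{eq:gibbs}, and with it Proposition~\ref{prop:det}. \qed

\end{document}
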